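\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cV{\mathcal{V}}
\newcommand\one{\mathbf{1}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[The Payne--P\'olya--Weinberger inequality for the STFT]
{The Payne--P\'olya--Weinberger inequality for the short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible gap between the first two eigenvalues of a
time-frequency localization operator with Gaussian window. For every measurable
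set $\Omega\subset\bR^2$ we prove that
\[
\lambda_1(\Omega)-\lambda_2(\Omega)\le 1/e,
\]
with equality if and only if $\Omega$ is a disc of area one, and we find the
optimal bound for every prescribed value of $|\Omega|$.

The same proof gives an inequality of Payne--P\'olya--Weinberger type: among all
sets with a given first eigenvalue $\lambda_1\le 1-1/e$, the disc is the only
minimizer of $\lambda_2$. In contrast with the case of the Dirichlet Laplacian,
a restriction on $\lambda_1$ is necessary, since a large disc with two small
holes does better than the disc. In dimension $d$ we show that no gap between
consecutive eigenvalues exceeds $1/(2\sqrt d)$, which is optimal up to a factor
$e/2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\varphi(y)=2^{1/4}e^{-\pi y^2}$. The short-time Fourier transform (STFT) of
$f\in L^2(\bR)$ with window $\varphi$ is
\[
\cV f(x,\omega)=\int_\bR e^{-2\pi i y\omega}f(y)\varphi(y-x)\,dy,
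\]
and $\cV$ is an isometry of $L^2(\bR)$ into $L^2(\bR^2)$. A measurable set
$\Omega\subset\bR^2$ defines the localization operator
$L_\Omega=\cV^*\one_\Omega\cV$, a filter which retains the part of a signal that
lies in $\Omega$. We denote by
\[
1\ge\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\dots\ge0
\]
its min-max values. They are its eigenvalues when $|\Omega|<\infty$, but sets of
infinite measure are allowed. For a disc $D$ of area $s$, Daubechies
\cite{daubechies} found that
\begin{equation}\label{disc}
\lambda_1(D)=1-e^{-s},\qquad \lambda_2(D)=1-(1+s)e^{-s}.
\end{equation}

The number $\lambda_1(\Omega)$ is the largest fraction of its energy that a
signal can place in $\Omega$. The Faber--Krahn inequality of Nicola and Tilli
\cite{NT} states that
\begin{equation}\label{FK}
\lambda_1(\Omega)\le 1-e^{-|\Omega|}.
\end{equation}
Much has been added to it since. Its stability was proved in \cite{GGRT}, and
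Ramos \cite{ramos} showed that local maximizers are discs. Abreu \cite{abreu}
proved that discs maximize every sum $\lambda_1+\dots+\lambda_k$ at given area,
as conjectured in \cite{NRT}. A perturbative problem for two eigenvalues is
studied in \cite{zhang}, and the counterpart of \eqref{FK} for band-limited
functions was obtained in \cite{AS}.

The inequalities of \cite{NT,abreu} bound eigenvalues from above. Here we need to
bound $\lambda_2$ from below, because we ask how \emph{selective} the filter can
be: how much better can it transmit one signal than all the signals orthogonal to
it? The answer is the gap $\lambda_1-\lambda_2$, which also governs the
sensitivity of the optimal signal to perturbations of $\Omega$. Our first result
solves the resulting shape optimization problem, with or without a constraint on
the area. Sets are always identified up to null sets.

\begin{theorem}[Sharp bound for the spectral gap]\label{thm gap}
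For every measurable set $\Omega\subset\bR^2$,
\begin{equation}\label{gap}
\lambda_1(\Omega)-\lambda_2(\Omega)\le \frac1e,
\end{equation}
with equality if and only if $\Omega$ is a disc of area $1$. Moreover,
\[
\sup_{|\Omega|=A}\big(\lambda_1(\Omega)-\lambda_2(\Omega)\big)=
\begin{cases}
Ae^{-A}&\text{if } 0<A\le1,\\
1/e&\text{if } 1<A<\infty.
\end{cases}
\]
In the first case the maximizers are exactly the discs. In the second case there
is no maximizer.
\end{theorem}

Underlying this is a comparison with the disc which has the same first
eigenvalue.

\begin{theorem}[Payne--P\'olya--Weinberger inequality for the STFT]\label{thm ppw}
Let $\Omega\subset\bR^2$ be measurable with $0<\lambda_1(\Omega)\le 1-1/e$, and
let $D$ be a disc such that $\lambda_1(D)=\lambda_1(\Omega)$. Then
$\lambda_2(\Omega)\ge\lambda_2(D)$, that is,
\begin{equation}\label{ppw}
\lambda_2(\Omega)\ge\lambda_1(\Omega)+\big(1-\lambda_1(\Omega)\big)
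\log\big(1-\lambda_1(\Omega)\big),
\end{equation}
with equality if and only if $\Omega$ is a disc.
\end{theorem}

By \eqref{FK}, the hypothesis holds whenever $0<|\Omega|\le1$. It cannot be
dropped.

\begin{theorem}\label{thm counter}
There are bounded, connected, smooth open sets $\Omega\subset\bR^2$, with
$\lambda_1(\Omega)$ arbitrarily close to $1$, for which \eqref{ppw} is false.
\end{theorem}

The proof of \eqref{FK} uses the isoperimetric inequality on the level sets of
$|\cV f|$. We proceed differently. In the Fock space, let $F$ be the first
eigenfunction. We use $zF$ and $F'$ as trial functions for $\lambda_2$, and we
test the eigenvalue equation against $zF'$. A linear combination of the resulting
relations eliminates $\Omega$ and leaves a sharp inequality for $F$ alone
(Proposition \ref{prop main}), whose proof is the main step. The use of a
centered coordinate times the first eigenfunction goes back to Payne, P\'olya and
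Weinberger \cite{PPW}. The derivative $F'$ plays a central role in \cite{ramos},
for a different purpose.

Section \ref{sec fock} contains the reduction to the Fock space. Theorems
\ref{thm gap} and \ref{thm ppw} are proved in Section \ref{sec proof}, where
$\one_\Omega$ is replaced by any symbol with values in $[0,1]$, and Theorem
\ref{thm counter} is proved in Section \ref{sec counter}. In Section
\ref{sec mult} we bound all gaps $\lambda_k-\lambda_{k+1}$ in every dimension.

We should say what is not achieved. These results complement \eqref{FK} and do not
imply it. We do not determine the largest range of $\lambda_1$ in which
\eqref{ppw} holds. For $k\ge2$, or in higher dimension, we do not obtain the
optimal constant.

\begin{remark}
For the Dirichlet Laplacian it was conjectured in \cite{PPW}, and proved by
Ashbaugh and Benguria \cite{AB}, that balls maximize the ratio of the first two
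eigenvalues. When there is no scaling, one compares with the ball having the same
first eigenvalue, as in \cite{BL}. Theorem \ref{thm ppw} is a statement of this
form for the operator $I-L_\Omega$.
\end{remark}

\section{The problem in the Fock space}\label{sec fock}
For a measurable symbol $\sigma:\bR^2\to[0,1]$ let $L_\sigma=\cV^*\sigma\cV$, and
let
\[
\lambda_k=\lambda_k(\sigma)=\inf_{\dim E=k-1}\ \sup_{f\perp E,\ \|f\|=1}
\langle L_\sigma f,f\rangle .
\]
If $\lambda_k>\lambda_{k+1}$, then $\lambda_1,\dots,\lambda_k$ are eigenvalues,
and $L_\sigma\le\lambda_{k+1}$ on the orthogonal complement of their
eigenfunctions. We first check that these eigenfunctions are regular (see
\cite{BCN} for results of this kind).

\begin{lemma}\label{lem smooth}
If $\lambda_k>\lambda_{k+1}$, the eigenfunctions corresponding to
$\lambda_1,\dots,\lambda_k$ are Schwartz functions.
\end{lemma}

\begin{proof}
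For $\zeta=(x,\omega)$ let $U_\zeta f(y)=e^{2\pi i\omega y}f(y-x)$. A function
$f\in L^2$ is a Schwartz function if and only if $\zeta\mapsto U_\zeta f$ is
smooth with values in $L^2$. The operator $U_\zeta L_\sigma U_\zeta^*$ is the
localization operator with symbol $\sigma$ and window $U_\zeta\varphi$. Since the
STFT with window $g$ has norm $\|g\|_{L^2}$, this operator is a smooth function
of $\zeta$ in the operator norm.

Let $\Pi$ be the projection onto the first $k$ eigenfunctions. By the Riesz
contour formula, $U_\zeta\Pi U_\zeta^*$ is smooth as well. Hence, for a Schwartz
function $g$, the vector $U_\zeta\Pi g=(U_\zeta\Pi U_\zeta^*)U_\zeta g$ is smooth
in $\zeta$. The vectors $\Pi g$ fill the finite dimensional range of $\Pi$.
\end{proof}

Let $dA$ be Lebesgue measure on $\bC$ divided by $\pi$, and let $\cF^2$ be the
space of entire functions with $\|F\|^2=\int|F|^2e^{-|z|^2}dA<\infty$. The
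monomials $e_k=z^k/\sqrt{k!}$ form an orthonormal basis. We use the Bargmann
transform \cite[Section 3.4]{grochenig}, followed by a reflection and a dilation
by $\sqrt\pi$ of the plane. It sends the Hermite functions to the $e_k$, the
measure $dx\,d\omega$ to $dA$, and $L_\sigma$ to the Toeplitz operator $T_\sigma$
given by
\[
\langle T_\sigma F,G\rangle=\int_\bC\sigma F\overline G\,e^{-|z|^2}dA .
\]
Schwartz functions correspond to series $\sum c_ke_k$ with rapidly decreasing
coefficients. For such series
\begin{equation}\label{ccr}
\langle zF,G\rangle=\langle F,G'\rangle,\qquad \|zF\|^2=\|F\|^2+\|F'\|^2 .
\end{equation}

From now on we write $r=|z|$ and $t=r^2$, and we set
\[
w_k(t)=\frac{t^k}{k!}e^{-t},\qquad \ell_k(s)=\int_0^sw_k(t)\,dt,\qquad
j_k(s)=\int_0^s(s-t)w_k(t)\,dt .
\]
Thus $j_0(s)=s-1+e^{-s}=s\ell_0(s)-\ell_1(s)$ and $j_{k-1}-j_k=\ell_k$. The disc
$\{t<s\}$ has measure $s$, and its Toeplitz operator sends $e_k$ to
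$\ell_k(s)e_k$, which gives \eqref{disc}.

\begin{lemma}\label{lem tests}
Assume that $\lambda_1>\lambda_2$. After a translation of $\sigma$, the
normalized first eigenfunction $F=\sum c_ke_k$ and the number
$n=\|F'\|^2=\sum k|c_k|^2$ satisfy
\begin{align}
\int\sigma|F|^2e^{-t}dA&=\lambda_1,&
\int\sigma\overline F\,zF'e^{-t}dA&=n\lambda_1,\label{test1}\\
\int\sigma\,t|F|^2e^{-t}dA&\le(1+n)\lambda_2,&
\int\sigma|F'|^2e^{-t}dA&\le n\lambda_2 .\label{test2}
\end{align}
Consequently,
\begin{equation}\label{apriori}
\frac n{1+n}\le\Big(\frac{\lambda_2}{\lambda_1}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Translate $\sigma$ so that the first eigenfunction of $L_\sigma$ has mean time
and mean frequency equal to zero. Multiplication by $z$ corresponds to a linear
combination of the operators $y$ and $d/dy$, so that $\langle zF,F\rangle=0$. By
\eqref{ccr}, also $\langle F',F\rangle=0$. Since $T_\sigma\le\lambda_2$ on
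$F^\perp$, we obtain \eqref{test2}. Testing $T_\sigma F=\lambda_1F$ against $F$
and $zF'$ gives \eqref{test1}. Finally, the Cauchy--Schwarz inequality in the
second integral of \eqref{test1} gives $n\lambda_1\le\lambda_2\sqrt{n(1+n)}$.
\end{proof}

\section{Proof of the main results}\label{sec proof}
Theorems \ref{thm gap} and \ref{thm ppw} will be deduced, at the end of this
section, from the following family of linear inequalities.

\begin{theorem}\label{thm linear}
For every measurable $\sigma:\bC\to[0,1]$ and every $\theta\in(0,1]$,
\begin{equation}\label{linear}
\theta\lambda_1(\sigma)-\lambda_2(\sigma)\le j_0(\theta)=\theta-1+e^{-\theta}.
\end{equation}
Equality holds if and only if $\sigma$ is a.e.\ the indicator function of a disc
of measure $\theta$.
\end{theorem}

Fix $\theta\in(0,1]$ and a function $F=\sum c_ke_k$ of norm one. Put
$p_k=|c_k|^2$ and $n=\sum kp_k$, and define
\begin{equation}\label{param}
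a=\frac{2\theta}3,\qquad b=\frac{a^2}2,\qquad s=\theta(1+n+bn)-an,
\end{equation}
\begin{equation}\label{defQ}
Q=\Big((s-t)|F|^2+a\re\big(\overline FzF'\big)-b|F'|^2\Big)e^{-t}.
\end{equation}
The value of $s$ is chosen so that, for $F$ as in Lemma \ref{lem tests},
\begin{equation}\label{lower}
\int\sigma Q\,dA\ge(s+an)\lambda_1-(1+n+bn)\lambda_2
=(1+n+bn)(\theta\lambda_1-\lambda_2).
\end{equation}
The left-hand side is at most the integral of $Q_+=\max(Q,0)$, which does not
involve $\sigma$. The main step is therefore the following estimate.

\begin{proposition}\label{prop main}
If $0<n\le2/3$, then $\displaystyle\int_\bC Q_+\,dA<(1+n+bn)\,j_0(\theta)$.
\end{proposition}

For constant $F$ we have $n=0$ and the two sides are equal, so every error has to
be estimated by a small multiple of $n$. Until the proposition is proved we
assume that $0<n\le2/3$ and, multiplying $F$ by a phase, that $c_0\ge0$. Since
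$s-\theta=\theta n(3+2\theta^2)/9$, we have
\begin{equation}\label{range}
\theta\Big(1+\frac n3\Big)\le s\le\theta\tau,\qquad\text{where}\quad
\tau:=1+\frac{5n}9<1.4 .
\end{equation}

Write $F=u+iv$ with $u,v$ real. Since $zF'=r\partial_rF$, we have
$Q=q(u)+q(v)$, where
\[
q(u)=\big((s-t)u^2+a\,r\,u\,u_r-b\,u_r^2\big)e^{-t}.
\]
As $b=a^2/2$, completing the square gives
\begin{equation}\label{square}
q(u)\le(s-t/2)u^2e^{-t},\qquad q(v)\le(s-t/2)v^2e^{-t}.
\end{equation}
Denote by $[\,\cdot\,]$ the average on the circle $|z|^2=t$, multiplied by
$e^{-t}$. By Parseval's identity, with all sums taken over $k\ge1$,
\begin{equation}\label{avg}
\begin{aligned}
{}[v^2]&=\tfrac12\textstyle\sum p_kw_k,&\qquad
[u^2]&=p_0w_0+\tfrac12\textstyle\sum p_kw_k,\\
{}[r\,u\,u_r]&=\tfrac12\textstyle\sum kp_kw_k,&
[r^2u_r^2]&=\tfrac12\textstyle\sum k^2p_kw_k .
\end{aligned}
\end{equation}
In particular, $\int q(v)_+\,dA\le\frac14\sum p_kj_k(2s)$.

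By \eqref{square}, $q(u)_+$ vanishes for $t\ge2s$. For $t<2s$ we discard the term
$-bu_r^2$, and on the disc $\{t<s\}$ we use the identity $y_+=y+(-y)_+$. This
gives
\[
q(u)_+\le\one_{\{t<s\}}\big((s-t)u^2+a\,r\,u\,u_r\big)e^{-t}
+\one_{\{t<2s\}}Ze^{-t},
\]
where
\begin{equation}\label{defZ}
Z=\big(\pm a\,r\,u\,u_r-\delta u^2\big)_+,\qquad \delta=|t-s|,
\end{equation}
and $\pm$ is the sign of $t-s$. Integrating, and using \eqref{avg} together with
$p_0=1-\sum_{k\ge1}p_k$ and $a\le2/3$, we arrive at
\begin{equation}\label{split}
\int Q_+\,dA\le j_0(s)-\sum_{k\ge1}p_km_k(s)+\int_{\{t<2s\}}Ze^{-t}dA,
\end{equation}
where
\[
m_k(s)=j_0(s)-\frac12j_k(s)-\frac k3\ell_k(s)-\frac14j_k(2s).
\]
The next three lemmas deal with the three terms in \eqref{split}.

\begin{lemma}\label{lem first}
We have
\[
(1+n+bn)j_0(\theta)-j_0(s)\ge
\theta^2n\Big(\frac{e^{-\theta}}{24}+0.082-0.057\,n\Big).
\]
\end{lemma}

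\begin{proof}
Since $j_0'=\ell_0$, $j_0''=w_0$ and $s\ge\theta$, Taylor's formula shows that
the left-hand side is at least
\[
n\big(a\ell_0(\theta)-(1+b)\ell_1(\theta)\big)-\tfrac12e^{-\theta}(s-\theta)^2
=\theta^2n\Big(e^{-\theta}\psi(\theta)
-\frac{n}{162}e^{-\theta}(3+2\theta^2)^2\Big),
\]
where
\begin{align*}
\psi(\theta)&=\frac23\,\frac{e^\theta-1}\theta
-\Big(1+\frac{2\theta^2}9\Big)\frac{e^\theta-1-\theta}{\theta^2}\\
&=\frac16+\frac\theta6
-\sum_{i\ge2}\frac{2(i+1)(i+2)-3(2i+1)}{9\,(i+2)!}\,\theta^i .
\end{align*}
Thus $\psi$ is concave on $[0,1]$, with $\psi(0)=1/6$ and
$\psi(1)=(16-5e)/9>1/6+1/10$. It follows that
\[
e^{-\theta}\Big(\psi(\theta)-\frac1{24}\Big)\ge
e^{-\theta}\Big(\frac18+\frac\theta{10}\Big)\ge\frac{0.225}e>0.082 .
\]
On $[0,1]$ the function $e^{-\theta}(3+2\theta^2)^2$ first decreases and then
increases. Its maximum is therefore $\max(9,25/e)=25/e$, and $25/(162e)<0.057$.
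\end{proof}

\begin{lemma}\label{lem second}
We have $m_1(s)\ge0.092\,\theta^2$, and $m_k(s)\ge0.248\,\theta^2$ for $k\ge2$.
\end{lemma}

\begin{proof}
The functions $j_k$ decrease with $k$. Since $(k+1)w_{k+1}=tw_k$, we also have
\begin{equation}\label{kw}
kw_k(t)\le2w_2(t)\qquad\text{for } k\ge2,\ 0\le t\le2 .
\end{equation}
Hence $m_k(s)\ge m_2(s)$ for $k\ge2$. A direct computation gives
\[
m_1(s)=\frac12\Big(\frac13+e^{-s}\Big)\ell_1(s),\qquad m_1(1)>0.092,
\]
\[
m_2(1)=\frac7{12}-\frac1{12e}-\frac9{4e^2}>0.248 .
\]
As $\theta\le\min(1,s)$ and $s<1.4$, it suffices to show, for $k=1,2$, that
$m_k(s)/s^2$ decreases on $(0,1]$ and that $m_k$ increases on $[1,1.4]$.

The first claim follows from $\ell_1(s)/s^2=\int_0^1ye^{-sy}dy$ and from
\begin{align*}
\frac{m_2(s)}{s^2}={}&\int_0^1\Big((1-y)w_0(sy)-\frac{1-y}2w_2(sy)
-\frac y3w_1(sy)\Big)dy\\
&-\frac14\int_0^2(2-y)w_2(sy)\,dy,
\end{align*}
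because $w_0$ decreases and $w_k$ increases on $[0,k]$. For the second claim, on
$[1,1.4]$ we have
\begin{align*}
2e^sm_1'(s)&=s/3+se^{-s}-\ell_1(s)\ge0.33+0.34-0.41>0,\\
m_2'(s)&=\ell_0(s)-\tfrac12\ell_2(s)-\tfrac23w_2(s)-\tfrac12\ell_2(2s)\\
&\ge0.63-0.09-0.19-0.27>0 .\qedhere
\end{align*}
\end{proof}

The last term in \eqref{split} accounts for the fact that the set $\{Q>0\}$ need
not be a disc. The obvious bound $Z\le a^2r^2u_r^2/(4\delta)$ is not integrable
across the circle $t=s$, and we regularize it at the scale $\sqrt n$. Let
\begin{equation}\label{defLambda}
\Lambda=
\begin{cases}
1+\log10&\text{if } n\le1/25,\\
1+\log(2\tau/\sqrt n)&\text{if } n>1/25 .
\end{cases}
\end{equation}

\begin{lemma}\label{lem third}
With $M_1=0.041$ and $M_k=\tau/10$ for $k\ge2$, we have
\[
\int_{\{t<2s\}}Ze^{-t}dA\le\theta^2n\,\frac{e^{-\theta}}{24}
+\theta^2\sum_{k\ge1}p_k\big(M_k\Lambda+0.012\,(1+n)\big).
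\]
\end{lemma}

\begin{proof}
Let $\delta_0=5\theta\sqrt n$ if $n\le1/25$, and $\delta_0=s$ otherwise. We claim
that on $\{0<t<2s\}$ the function $Z$ vanishes unless $\delta<\delta_0$. Only the
case $n\le1/25$ needs a proof. Then $t<2s<2.045$, and by the Cauchy--Schwarz
inequality
\begin{align*}
|zF'|^2&\le n\,te^t\le16\,n,\\
|F-c_0|^2&\le n\sum_{k\ge1}\frac{t^k}{k\cdot k!}
\le n\Big(t+\frac{t^2}4+\frac13\Big(e^t-1-t-\frac{t^2}2\Big)\Big)\le4n .
\end{align*}
Since $c_0^2\ge1-n\ge0.96$, we get $u\ge0.57$. Thus $Z>0$ implies
$\delta<a\,r|u_r|/u\le4a\sqrt n/0.57<5\theta\sqrt n$, as claimed.

Now let $\eta=\theta\sqrt n/2$ and $h=\max(\delta,\eta)$. Then
$\eta\le\delta_0\le s$ and, by \eqref{range},
\[
\int_0^{\delta_0}\frac{d\delta}h=1+\log\frac{\delta_0}\eta\le\Lambda .
\]
For every real $X$,
\[
\big(X+(h-\delta)u\big)^2-4h\big(Xu-\delta u^2\big)=\big(X-(h+\delta)u\big)^2\ge0.
\]
Taking $X=\pm a\,r\,u_r$ we obtain
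\begin{equation}\label{Zbound}
Z\le\frac{a^2r^2u_r^2}{4h}\pm\frac{h-\delta}{2h}\,a\,r\,u\,u_r
+\frac{(h-\delta)^2}{4h}\,u^2 .
\end{equation}
We integrate the three terms over the annulus $\{\delta<\delta_0\}$, with the
help of \eqref{avg}.

\emph{First term.} As $a^2/8=\theta^2/18$, its integral is
\[
\frac{\theta^2}{18}\sum_{k\ge1}p_k\int_0^{\delta_0}
k^2\big(w_k(s+\delta)+w_k(s-\delta)\big)\frac{d\delta}h .
\]
For $k=1$ we use $w_1\le1/e$ and $1/(9e)<0.041$. For $k\ge2$ and $t\le3$ we have
$k^2w_k(t)=t\cdot kw_{k-1}(t)\le0.9\,t$. Indeed, the maxima of $kw_{k-1}$ on
$[0,3]$ are $2e^{-1}$, $6e^{-2}$, $18e^{-3}$ for $k=2,3,4$, and they decrease
from $k=4$ on. Hence $k^2(w_k(s+\delta)+w_k(s-\delta))\le1.8\,s\le1.8\,\tau$. The
first term thus contributes at most $\theta^2\Lambda\sum p_kM_k$.

\emph{Second term.} Its circular averages are nonpositive for $t<s$, and it
vanishes for $t\ge s+\eta$. Since $s+\eta<2$, in between we have
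$kw_k(t)\le4e^{-2}<0.55$ for all $k\ge1$, by \eqref{kw}. Its integral is
therefore at most
\[
\frac\eta4\cdot\frac a2\cdot0.55\sum_{k\ge1}p_k
\le0.023\,\theta^2\sqrt n\sum_{k\ge1}p_k
\le0.012\,\theta^2(1+n)\sum_{k\ge1}p_k .
\]

\emph{Third term.} It vanishes for $\delta\ge\eta$. For $\delta<\eta$ we have
$\cosh\delta\le e^{\eta^2/2}\le e^{s-\theta}$, by \eqref{range}. As $w_k\le1/e$
for $k\ge1$, the sum of the values of $[u^2]$ at $t=s+\delta$ and $t=s-\delta$ is
at most
\[
2p_0e^{-s}\cosh\delta+(1-p_0)/e\le2e^{-\theta}.
\]
The third term thus contributes at most
\[
2e^{-\theta}\int_0^\eta\frac{(\eta-\delta)^2}{4\eta}\,d\delta
=\frac{\eta^2e^{-\theta}}6=\theta^2n\,\frac{e^{-\theta}}{24}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop main}]
Insert the three lemmas into \eqref{split} and recall that $n=\sum kp_k$. The
difference $(1+n+bn)j_0(\theta)-\int Q_+\,dA$ is then at least
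\[
\theta^2\sum_{k\ge1}p_k\Big(k(0.082-0.057\,n)+\frac{m_k(s)}{\theta^2}
-M_k\Lambda-0.012\,(1+n)\Big).
\]
Since $n>0$, some $p_k$ with $k\ge1$ is positive, so it suffices to show that
every bracket is positive. As $0.082-0.057\,n>0$, this follows from
\begin{equation}\label{final}
0.041\,\Lambda+0.069\,n<0.162,\qquad 0.1\,\tau\Lambda+0.126\,n<0.4,
\end{equation}
for $k=1$ and for $k\ge2$ respectively.

On $[1/25,2/3]$, with $\Lambda$ given by the second formula in
\eqref{defLambda}, both left-hand sides are convex functions of $n$, because
\[
\Lambda''=\frac1{2n^2}-\frac{25}{81\tau^2}>0,\qquad
(\tau\Lambda)''=\frac{25}{81\tau}+\frac{1-5n/9}{2n^2}>0 .
\]
It is therefore enough to check the endpoints. At $n=1/25$ we have $\tau<1.023$
and $\Lambda<3.33$, so that the left-hand sides are less than $0.14$ and $0.35$.
The same bounds apply for all $n\le1/25$. At $n=2/3$ we have $\tau<1.371$ and
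$\Lambda<2.22$, and the left-hand sides are less than $0.14$ and $0.39$. This
proves \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm linear}]
By \eqref{disc}, a disc of measure $\theta$ gives equality in \eqref{linear}. It
remains to show that, if
\begin{equation}\label{hyp}
\theta\lambda_1-\lambda_2\ge j_0(\theta),
\end{equation}
then $\sigma$ is the indicator function of such a disc.

Since $j_0(\theta)>0$, we have $\lambda_1>\lambda_2$, and Lemma \ref{lem tests}
applies. From \eqref{hyp} and $\lambda_1\le1$ we get
\[
\frac{\lambda_2}{\lambda_1}\le\theta-j_0(\theta)=1-e^{-\theta}\le1-\frac1e .
\]
As $(1-1/e)^2<2/5$, inequality \eqref{apriori} gives $n<2/3$. By \eqref{lower}
and \eqref{hyp},
\[
(1+n+bn)j_0(\theta)\le\int\sigma Q\,dA\le\int Q_+\,dA,
\]
so Proposition \ref{prop main} forces $n=0$. Then $F$ is constant,
$Q=(\theta-t)e^{-t}$ and $\int Q_+\,dA=j_0(\theta)$. Hence
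$\int\sigma Q\,dA=\int Q_+\,dA$, which means that $\sigma=\one_{\{t<\theta\}}$
almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ppw}]
The area $\theta$ of $D$ belongs to $(0,1]$, and
$j_0(\theta)=\theta\lambda_1(D)-\lambda_2(D)$. Apply Theorem \ref{thm linear}
with $\sigma=\one_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Inequality \eqref{gap}, with its equality case, is Theorem \ref{thm linear} for
$\theta=1$.

Let $|\Omega|=A\le1$. By \eqref{FK}, $\lambda_1(\Omega)=1-e^{-\theta}$ for some
$\theta\in(0,A]$. Theorem \ref{thm ppw} then gives
$\lambda_1(\Omega)-\lambda_2(\Omega)\le\theta e^{-\theta}\le Ae^{-A}$, with
equality exactly for discs.

Let $A>1$. The value $1/e$ is not attained, by the equality case in \eqref{gap}.
To approach it, add to a disc of area $1$ a set $E$ made of $N$ further discs of
area $(A-1)/N$. The square of the Hilbert--Schmidt norm of $L_E$ is
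$\iint_{E\times E}e^{-\pi|\zeta-\zeta'|^2}d\zeta\,d\zeta'$, which is at most
$2(A-1)^2/N$ if the discs are far enough from one another. Adding $E$ changes
each eigenvalue by at most $\|L_E\|$, and we let $N\to\infty$.
\end{proof}

\section{Discs with two small holes}\label{sec counter}
A very small hole forces the leading eigenfunctions of a large disc almost to
vanish there. In the example below, this multiplies both $1-\lambda_1$ and
$1-\lambda_2$ by nearly the same large factor. Their ratio is essentially
unchanged, whereas the comparison disc becomes smaller.

\begin{proof}[Proof of Theorem \ref{thm counter}]
In this proof $s$ is a large parameter. Let $z_0=s^{1/4}$ and
$\varepsilon=e^{-3s/4}$, let $E$ be the union of the closed discs of radius
$\sqrt\varepsilon$ centered at $\pm z_0$, and let $\Omega=\{t<s\}\setminus E$.
With $\mu_k=1-\ell_k(s)=\sum_{i\le k}w_i(s)$, the quadratic form of
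$I-T_{\one_\Omega}$ at $F=\sum c_ke_k$ is
\[
B(F)=\sum_{k\ge0}\mu_k|c_k|^2+\int_E|F|^2e^{-t}dA .
\]

For $F=z^2-z_0^2$ we have $\|F\|^2=s+2$. The sum in $B(F)$ equals
$s\mu_0+2\mu_2=(s+1)(s+2)e^{-s}$, and the integral is at most
$2\varepsilon^2(2z_0+1)^2=o(e^{-s})$. Hence, for large $s$,
\begin{equation}\label{mu1}
1-\lambda_1(\Omega)\le(s+2)e^{-s}.
\end{equation}

Next we show that
\begin{equation}\label{mu2}
1-\lambda_2(\Omega)\ge\Gamma:=s(s-8)e^{-s}.
\end{equation}
It suffices to prove that $B(F)\ge\Gamma\|F\|^2$ whenever $F(0)=0$. Since
$\Omega=-\Omega$, we may assume that $F$ is odd or even. Its expansion then
involves the indices $k_0,k_0+2,\dots$, with $k_0=1$ or $k_0=2$. By the sub-mean
value property on the disc centered at $z_0$,
\[
\int_E|F|^2e^{-t}dA\ge\kappa|F(z_0)|^2,\qquad
\kappa=(1-e^{-\varepsilon})e^{-\sqrt s}.
\]
For $k\ge3$ we have $\mu_k\ge w_3(s)\ge s\Gamma/6$, and so
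$\mu_k-\Gamma\ge(1-6/s)w_k(s)$. Moreover $e_k(z_0)^2/w_k(s)=e^ss^{-k/2}$.
Summing over $k=k_0+2,k_0+4,\dots$ we find
\[
S:=\sum_{k>k_0}\frac{e_k(z_0)^2}{\mu_k-\Gamma}
\le\frac{e^ss^{-3/2}}{(1-6/s)(1-1/s)}\le\frac{e^ss^{-1/2}}{s-7}.
\]
Thus $\Gamma S\le\sqrt s\,(s-8)/(s-7)$, while $\Gamma/\kappa$ is exponentially
small. For large $s$ it follows that
$\Gamma(S+1/\kappa)\le\sqrt s\le e_{k_0}(z_0)^2$. Applying the Cauchy--Schwarz
inequality to
\[
c_{k_0}e_{k_0}(z_0)=F(z_0)-\sum_{k>k_0}c_ke_k(z_0),
\]
we obtain
\[
\Gamma|c_{k_0}|^2\le\kappa|F(z_0)|^2+\sum_{k>k_0}(\mu_k-\Gamma)|c_k|^2,
\]
which proves \eqref{mu2}.

With $\mu=1-\lambda_1(\Omega)$, inequality \eqref{ppw} reads
$1-\lambda_2(\Omega)\le\mu(1-\log\mu)$, and the right-hand side increases with
$\mu\in(0,1)$. By \eqref{mu1} and \eqref{mu2}, it would imply
\[
s(s-8)\le(s+2)\big(s+1-\log(s+2)\big),
\]
which is false for large $s$.
\end{proof}

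\section{Higher dimensions and higher eigenvalues}\label{sec mult}
Consider now the STFT on $L^2(\bR^d)$ with window $2^{d/4}e^{-\pi|y|^2}$. The
definitions of Section \ref{sec fock}, Lemma \ref{lem smooth} and the identities
\eqref{ccr}, for each variable $z_j$, carry over to $\bC^d$ without change.

\begin{theorem}\label{thm mult}
For every measurable $\sigma:\bR^{2d}\to[0,1]$ and every $k\ge1$,
\[
\lambda_k(\sigma)-\lambda_{k+1}(\sigma)\le\frac1{2\sqrt d}.
\]
\end{theorem}

For the ball $\{|z|^2<c\}\subset\bC^d$ the Toeplitz operator is diagonal on the
monomials, and $\lambda_1-\lambda_2=c^de^{-c}/d!$. When $c=d$ this is at least
$1/(e\sqrt d)$, so the theorem is optimal up to a factor $e/2$.

\begin{proof}
Let $D_j=\partial_j-\overline{z_j}$. By \eqref{ccr}, if $G,H$ are holomorphic
polynomials, then in $L^2(e^{-|z|^2}dA)$ the function $D_jH$ is orthogonal to
$\cF^2$, and $\langle D_iG,D_jH\rangle=\delta_{ij}\langle G,H\rangle$. Let $F$
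have rapidly decreasing coefficients, and let $H_1,\dots,H_d$ be polynomials.
Then
\[
\sum_j\big\langle(z_jT_\sigma-T_\sigma z_j)F,H_j\big\rangle
=\int\Big(\sigma-\frac12\Big)F\,\overline{\sum_jD_jH_j}\,e^{-|z|^2}dA .
\]
Since $|\sigma-\frac12|\le\frac12$, by duality
\begin{equation}\label{comm}
\sum_j\big\|(z_jT_\sigma-T_\sigma z_j)F\big\|^2\le\frac14\|F\|^2 .
\end{equation}

We may assume that $g=\lambda_k-\lambda_{k+1}>0$. Let $F_1,\dots,F_k$ be the
first $k$ orthonormal eigenfunctions, and let $\Pi$ be the projection onto their
span. We have
\[
(I-\Pi)(z_jT_\sigma-T_\sigma z_j)F_i=(\lambda_i-T_\sigma)(I-\Pi)z_jF_i,
\]
and $\lambda_i-T_\sigma\ge g$ on the range of $I-\Pi$. Hence \eqref{comm} gives
\[
g^2\sum_{i,j}\|(I-\Pi)z_jF_i\|^2\le\frac k4 .
\]
The sum is bounded from below by a trace argument of the kind used in
\cite{DTG}. For each $j$, the matrices of $\Pi z_j\Pi$ and $\Pi\partial_j\Pi$ are
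adjoint to each other, so they have the same Hilbert--Schmidt norm. By
\eqref{ccr},
\[
\sum_i\|(I-\Pi)z_jF_i\|^2=k+\sum_i\|(I-\Pi)\partial_jF_i\|^2\ge k .
\]
Summing over $j$ we obtain $g^2dk\le k/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abreu} L.~D. Abreu, \emph{The isoperimetric inequality for the Ky Fan
norm}, arXiv:2607.28376 (2026).

\bibitem{AS} L.~D. Abreu and M.~Speckbacher, \emph{Optimal concentration in the
Paley--Wiener space}, arXiv:2607.19192 (2026).

\bibitem{AB} M.~S. Ashbaugh and R.~D. Benguria, \emph{A sharp bound for the ratio
of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of
Math. \textbf{135} (1992), 601--628.

\bibitem{BCN} F.~Bastianoni, E.~Cordero and F.~Nicola, \emph{Decay and smoothness
for eigenfunctions of localization operators}, J. Math. Anal. Appl. \textbf{492}
(2020), 124480.

\bibitem{BL} R.~D. Benguria and H.~Linde, \emph{A second eigenvalue bound for the
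Dirichlet Laplacian in hyperbolic space}, Duke Math. J. \textbf{140} (2007),
245--279.

\bibitem{daubechies} I.~Daubechies, \emph{Time-frequency localization operators:
a geometric phase space approach}, IEEE Trans. Inform. Theory \textbf{34} (1988),
605--612.

\bibitem{DTG} G.~De Palma, D.~Trevisan and V.~Giovannetti, \emph{Passive states
optimize the output of bosonic Gaussian quantum channels}, IEEE Trans. Inform.
Theory \textbf{62} (2016), 2895--2906.

\bibitem{GGRT} J.~G\'omez, A.~Guerra, J.~P.~G. Ramos and P.~Tilli,
\emph{Stability of the Faber--Krahn inequality for the short-time Fourier
transform}, Invent. Math. \textbf{236} (2024), 779--836.

\bibitem{grochenig} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency
Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{NRT} F.~Nicola, F.~Riccardi and P.~Tilli, \emph{On the existence of
extremizers for the sum of eigenvalues of Toeplitz operators}, arXiv:2607.20965
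(2026).

\bibitem{NT} F.~Nicola and P.~Tilli, \emph{The Faber--Krahn inequality for the
short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{PPW} L.~E. Payne, G.~P\'olya and H.~F. Weinberger, \emph{On the ratio of
consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956), 289--298.

\bibitem{ramos} J.~P.~G. Ramos, \emph{Eigenfunctions, free boundaries, and
time-frequency localization}, arXiv:2607.21590 (2026).

\bibitem{zhang} Y.~Zhang, \emph{A perturbative two-eigenvalue Faber--Krahn
problem for the Gaussian short-time Fourier transform}, arXiv:2611.33401 (2026).

\end{thebibliography}

\end{document}
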